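\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfz}{\mathbf{z}}

\newtheorem{lemma}{\indent Lemma}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{theorem}{\indent Theorem}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\begin{document}

\title{\textbf{Forced Chords in the Plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} A plane set realises a vector if two of its points differ by that vector. Beluhov asked for which sets $U$ and $V$ every connected figure realising all of $U$ must realise some element of $V$. We study this problem for all finite $U$ and $V$. For closed, connected, unbounded sets we solve it completely, by a two-dimensional analogue of Hopf's chord theorem. The same criterion settles the two special cases that Beluhov singled out. For bounded figures in general, we show that the problem is coNP-hard, and that its lattice version is coNP-complete, even with the coordinates written in unary. \end{abstract}

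\section{Introduction} \label{intro}

A set $F$ in the plane \emph{realises} the vector $\bfu$ if $F$ meets $F + \bfu$, and \emph{misses} $\bfu$ otherwise. A \emph{figure} is a finite union of points, closed segments, and closed polygons. Throughout, $U$ and $V$ are finite sets of nonzero vectors, and $\pm V = V \cup (-V)$. Following Beluhov \cite{B}, we say that $U$ \emph{forces} $V$, and write $U \vdash V$, if no connected figure realises all of $U$ and misses all of $V$.

When does $U$ force $V$? For parallel vectors this is classical. The universal chord theorem of L\'evy \cite{L} was extended by Hopf \cite{H} as follows. (See also Lemma 1 of \cite{B}.)

\begin{itemize}
\item[(H)] If a connected figure misses two vectors which point the same way, then it misses their sum.
\end{itemize}

Hopf also proved a converse, and so described the possible chord sets in one fixed direction. For an exposition and for recent work on these sets, see \cite{BDD, DT, CI}.

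Chords in different directions interact, too. In order to bound the size of a grid embedded into a leaper graph, Beluhov proved the following. (It is Proposition 2 of \cite{B}.)

\begin{itemize}
\item[(B)] If $\bfv$ and $\bfw$ are non-parallel and $a$, $b$, $c$, $d$ are integers with $abcd < 0$, then $\{a\bfv + b\bfw, c\bfv + d\bfw\} \vdash \{\bfv, \bfw\}$.
\end{itemize}

He then asked whether (H) accounts for all forcing by a single vector, and whether (B) accounts for all forcing of a pair by a pair when no two of the four vectors are parallel. He posed both questions as steps towards a description of the whole forcing relation. That general problem is our subject.

It turns out that boundedness matters a great deal. Consider, for example,
\begin{equation} \label{example} U = \{(3, 1), (3, -1)\} \qquad \text{and} \qquad V = \{(1, 1), (1, -1), (4, 0)\}. \end{equation}
There is a broken line with seven segments which realises $U$ and misses $V$. However, no curve which goes off to infinity can do the same.

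Let us write $U \vdash_\infty V$ if no closed, connected, unbounded set realises all of $U$ and misses all of $V$. An \emph{orientation} of $V$ is a set $V^+$, obtained by changing the signs of some elements of $V$, which lies strictly on one side of a line through the origin. We denote by $\langle V^+ \rangle$ the set of all nonempty finite sums of elements of $V^+$, with repetitions allowed. We say that $U$ \emph{blocks} $V$ if $\langle V^+ \rangle$ meets $\pm U$ for every orientation $V^+$.

\begin{theorem} \label{tu} We have $U \vdash_\infty V$ if and only if $U$ blocks $V$. \end{theorem}

This is a finite test. A nonempty $V$ has at most $2|V|$ orientations, and in each of them a sum equal to a given vector has boundedly many terms. Behind the test lies a two-dimensional form of (H), Proposition \ref{semi}: the vectors missed by a broken line which goes off to infinity form an additive semigroup together with its negative.

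For figures, the same criterion is exact in small cases.

\begin{theorem} \label{ts} If $U \vdash V$, then $U$ blocks $V$. The converse holds when $|U| = 1$ and when $|V| \le 2$. It fails for the sets \eqref{example}, where $|U| = 2$ and $|V| = 3$. \end{theorem}

It follows that both of Beluhov's specific questions have positive answers. (The first one can also be answered by means of Hopf's converse.) One might hope that a few more rules of the same kind would complete the description. Our main result about figures says otherwise.

\begin{theorem} \label{th} Deciding whether $U \vdash V$ is coNP-hard, even for integer vectors with coordinates written in unary. \end{theorem}

So forcing has no polynomial-time criterion unless $\mathrm{P} = \mathrm{NP}$. Furthermore, unless $\mathrm{NP} = \mathrm{coNP}$, no efficiently checkable system of rules derives all of its instances by proofs of polynomial length. The unary encoding is important. With binary coordinates, (H) already contains the knapsack problem. With unary ones, blocking can be tested in polynomial time by dynamic programming, and the difficulty in Theorem \ref{th} comes from the geometry.

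The application to leapers in \cite{B} uses a discrete variant of forcing. By a \emph{polyomino} we mean a finite subset of $\mathbb{Z}^2$ which induces a connected subgraph of the grid. For integer vectors, we write $U \vdash_\mathbb{Z} V$ if no polyomino realises all of $U$ and misses all of $V$. Since the size of the polyomino is unrestricted, it is not obvious that this relation is decidable. We determine its complexity exactly.

\begin{theorem} \label{td} Deciding whether $U \vdash_\mathbb{Z} V$, with coordinates written in unary, is coNP-complete. \end{theorem}

We do not obtain a matching upper bound for the continuous relation $\vdash$; see Section \ref{further}.

The arithmetic part of our reduction uses Sidon sets. Such encodings appear in earlier hardness results on difference sets \cite{KM} and sumsets \cite{AFSW}, where the unknown is a finite set of numbers. The new difficulty is that our unknown is a connected figure, which may wind between finitely many forbidden vectors in a very complicated way. We control it by means of angle counts akin to the Wu numbers of graph drawings, for which see \cite{A}.

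Section \ref{ray} introduces these counts. Theorems \ref{tu} and \ref{ts} are proved in Sections \ref{unb} and \ref{small}. In Section \ref{hinge} we put an order on the long chords of an arbitrary figure. Sections \ref{hard-i} and \ref{hard-ii} contain the reduction, and Section \ref{disc} the upper bound of Theorem \ref{td}. Some open problems follow in Section \ref{further}.

\section{Initial Observations on Rays} \label{ray}

A \emph{ray} is a continuous map $r \colon [0, \infty) \to \mathbb{R}^2$, piecewise linear on each bounded interval, with $|r(t)| \to \infty$. It may cross itself. We equip each ray with a \emph{bearing}, meaning a continuous branch $\psi(t)$ of $\arg r(t)$ defined for large $t$.

For any point $q$, exactly one continuous branch of $\arg(r(t) - q)$ equals $\psi(t) + o(1)$ as $t \to \infty$. We use it as the bearing of the translate $r - q$. If $q$ is not on $r$, this branch extends back to $t = 0$, and we denote its value there by $\Theta(r, q)$.

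Given disjoint rays $r$ and $r'$ with initial points $p$ and $p'$, let
\[[r, r'] = \Theta(r', p) - \Theta(r, p').\]
The two terms are arguments of opposite vectors, so $[r, r']$ is an odd multiple of $\pi$. We write $r \prec r'$ when it is positive. Exactly one of $r \prec r'$ and $r' \prec r$ holds, and a common translation does not change which one.

\begin{lemma} \label{exit} (i) Removing initial pieces of $r$ and $r'$ does not change $[r, r']$.

(ii) Suppose that both rays start inside the circle $|x| = \rho$. Let $\tau(r)$ be the value of the bearing of $r$, continued backwards, at the last time when $r$ is on this circle. Then $r \prec r'$ if and only if $\tau(r) < \tau(r')$. In particular, $\prec$ is transitive on pairwise disjoint rays. \end{lemma}

\begin{myproof} As the initial points slide along the rays, $[r, r']$ varies continuously. So it is constant, which gives (i).

For (ii), we may now assume that $p$ and $p'$ are the last points on the circle. In complex notation, $1 - p'/x$ has positive real part for every $x$ on $r$, and tends to $1$ along $r$. Hence $|\Theta(r, p') - \tau(r)| < \pi/2$. The same holds for $r'$. Thus $[r, r']$ differs from $\tau(r') - \tau(r)$ by less than $\pi$. Since $|[r, r']| \ge \pi$, their signs agree. \end{myproof}

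\section{Unbounded Sets} \label{unb}

\begin{proposition} \label{semi} Let $G$ be a polygonally connected set which contains a ray. Then the set of vectors missed by $G$ is a disjoint union $P \cup (-P)$, where $P$ is closed under addition and each finite subset of $P$ lies strictly on one side of some line through the origin. \end{proposition}

\begin{myproof} Fix a ray $r$ in $G$, and let $P$ consist of the missed vectors $\bfv$ with $r \prec r + \bfv$. For each missed $\bfv$, exactly one of $\bfv$ and $-\bfv$ is in $P$.

Let $\bfv, \bfw \in P$, and suppose that $G$ contains points $a$ and $b$ with $a - b = \bfv + \bfw$. Put $q = b + \bfv = a - \bfw$ and $q' = b + \bfw = a - \bfv$. Let $r_a$ be a ray in $G$ which starts at $a$ and eventually follows $r$. Let $\sigma \colon [0, 1] \to G$ be a polygonal path from $b$ to $a$, and let $r_b$ be $\sigma$ followed by $r_a$. By Lemma \ref{exit} (i),
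\[\begin{aligned} [r, r + \bfv] &= [r_a, r_b + \bfv] = \Theta(r_b, q') - \Theta(r_a, q),\\ [r, r + \bfw] &= [r_a, r_b + \bfw] = \Theta(r_b, q) - \Theta(r_a, q'). \end{aligned}\]
The sum of these two numbers is $-\Delta - \Delta'$, where $\Delta$ and $\Delta'$ are the increments of $\arg(x - q)$ and $\arg(x - q')$ along $\sigma$.

On the other hand, $\sigma(s) - \sigma(t) - \bfv$ never vanishes on the square $[0, 1]^2$, so it has a continuous argument $\theta(s, t)$. We have $\Delta = \theta(1, 0) - \theta(0, 0)$ and $\Delta' = \theta(1, 1) - \theta(1, 0)$. Since $\theta$ is constant on the diagonal, $\Delta + \Delta' = 0$. This is impossible, as both of $[r, r + \bfv]$ and $[r, r + \bfw]$ are positive.

So $G$ misses $\bfv + \bfw$. From $r \prec r + \bfv \prec r + \bfv + \bfw$ we now get that $\bfv + \bfw \in P$.

Suppose, finally, that a convex combination $\sum \lambda_i \bfv_i$ of finitely many elements of $P$ vanishes. The points $\sum \lfloor N\lambda_i \rfloor \bfv_i$, for $N = 0$, $1$, $\ldots$, stay bounded. Passing through them one summand at a time, we obtain an infinite sequence $\bfh_0$, $\bfh_1$, $\ldots$ whose steps are among the $\bfv_i$ and which satisfies $|\bfh_j| \le C$ for some constant $C$.

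Take $\rho > |r(0)| + C$, and $T$ such that $|r(t)| > \rho + C$ for $t \ge T$. By Lemma \ref{exit} (ii), the numbers $\tau(r + \bfh_j)$ increase. They are also bounded, since they differ from $\psi(T)$ by at most $\pi/2 + \ell/\rho$, where $\ell$ is the length of $r$ up to time $T$. So the distance between the last points of $r + \bfh_j$ and $r + \bfh_{j + 1}$ on the circle $|x| = \rho$ tends to zero. But the compact set $r([0, T])$ is at a positive distance from its translates by the $\bfv_i$, a contradiction. Thus no finite subset of $P$ has the origin in its convex hull, as required. \end{myproof}

\begin{lemma} \label{thick} Let $F$ be a closed, connected, unbounded set which misses $V$. Then $F$ lies in a polygonally connected set $G$ which contains a ray and misses $V$. \end{lemma}

\begin{myproof} We may assume that $V$ is nonempty. For $x \in F$, let $D_x$ be the open disc centred at $x$ whose radius is one third of the distance from $x + (\pm V)$ to $F$. These radii are positive and bounded. For $x, y \in F$ and $\bfv \in V$, the discs $D_x + \bfv$ and $D_y$ are disjoint, since both radii are at most $|x + \bfv - y|/3$.

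Choose a locally finite subfamily which covers $F$, and let $G$ be its union. The intersection graph of the chosen discs is connected, infinite, and locally finite. By K\H{o}nig's lemma it contains an infinite path, and the centres along this path trace out a ray in $G$. \end{myproof}

For the converse, graphs of functions are enough.

\begin{proposition} \label{spike} Suppose that $U$ does not block $V$. Then, in suitable linear coordinates, there is a continuous, piecewise linear, compactly supported function on $\mathbb{R}$ whose graph realises $U$ and misses $V$. \end{proposition}

\begin{myproof} Let $V^+$ be an orientation with $\langle V^+ \rangle$ disjoint from $\pm U$, and put $\Sigma = \langle V^+ \rangle \cup \{\mathbf{0}\}$. Choose coordinates in which $V^+$ lies in the half-plane $y > 0$. The group generated by $U \cup V$ is countable. So, after a horizontal shear, its elements have distinct first coordinates.

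Take $\bfu = (c, d) \in U$, with its sign changed if necessary so that $d \ge 0$. Only finitely many $(s_1, s_2) \in \Sigma$ have $s_2 < 2d$, and none has $s_1 = c$ because $\bfu \notin \Sigma$. Let $\delta > 0$ be smaller than $|s_1 - c|$ for all of these finitely many elements. Define $\varphi(x) = \max\{0, 1 - |x|/\delta\}$ and
\[f_\bfu(x) = \max_{(s_1, s_2) \in \Sigma} \; \max\{0, d - s_2/2\} \cdot \varphi(x + s_1 - c).\]
Then $f_\bfu(0) = 0$ and $f_\bfu(c) = d$, so the graph of $f_\bfu$ realises $\bfu$. For $\bfv = (v_1, v_2) \in V^+$, comparing the term $\bfs$ of $f_\bfu(x + v_1)$ with the term $\bfs + \bfv$ of $f_\bfu(x)$ gives
\[f_\bfu(x + v_1) \le f_\bfu(x) + v_2/2.\]

Now shift the functions $f_\bfu$ far apart and take their maximum. Its graph realises all of $U$. It also satisfies the last inequality, so its graph misses $V$. \end{myproof}

\begin{myproof}[Proof of Theorem \ref{tu}] If $U$ does not block $V$, apply Proposition \ref{spike}. Otherwise, let $F$ be closed, connected, and unbounded, and suppose that it misses $V$. Take $G$ from Lemma \ref{thick} and $P$ from Proposition \ref{semi}. Then $V^+ = P \cap (\pm V)$ is an orientation, and $F$ misses $\langle V^+ \rangle \subseteq P$. Hence $F$ misses an element of $U$. \end{myproof}

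\section{Small Cases} \label{small}

\begin{myproof}[Proof of Theorem \ref{ts}] A long enough piece of the graph in Proposition \ref{spike} is a connected figure which still realises $U$. So forcing implies blocking.

Suppose that $\{\bfu\}$ blocks $V$, with $\bfu$ horizontal. Orient $V$ into the half-plane $y + \varepsilon x > 0$, where $\varepsilon > 0$ is small. Each element of $V^+$ then has positive second coordinate or points horizontally to the right. Only the latter kind can occur in a sum equal to $\pm \bfu$. Thus $\{\bfu\} \vdash V$ by (H).

Suppose next that $U$ blocks $V$ and $|V| \le 2$. If the elements of $V$ are parallel, (H) applies again. Otherwise $V = \{\bfv, \bfw\}$ has the orientations $\{\bfv, \bfw\}$ and $\{\bfv, -\bfw\}$. So $\pm U$ contains $a\bfv + b\bfw$ and $c\bfv - d\bfw$ for some nonnegative integers $a$, $b$, $c$, $d$. We conclude by (H) if one of these integers is zero, and by (B) if none is.

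Finally, consider \eqref{example}. By symmetry, it is enough to test the orientations which contain $(4, 0)$. Such an orientation contains $(-1, 1)$, or $(-1, -1)$, or both of $(1, 1)$ and $(1, -1)$. Since $(3, \pm 1) = (4, 0) + (-1, \pm 1)$ and $(3, 1) = 2(1, 1) + (1, -1)$, we get that $U$ blocks $V$. Now define $f$ on $[0, 7/2]$ by $f(j) = j/3$ and $f(j + 1/2) = -j/3$ for $j = 0$, $1$, $2$, $3$, interpolating linearly. Its graph realises $U$. It is too narrow to realise $(4, 0)$, and it misses $(1, \pm 1)$ because $|f(x + 1) - f(x)| \le 1/3$. \end{myproof}

The two questions of \cite{B} are answered by the second and third paragraphs of this proof. A single vector forces $V$ exactly when it is a sum of elements of $\pm V$ pointing its own way. When $|U| = |V| = 2$ and the four vectors are pairwise non-parallel, the integers $a$, $b$, $c$, $d$ above must all be positive, and so every instance of forcing is an instance of (B).

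\section{Hinges} \label{hinge}

A figure contains no rays. Still, two of its translates which barely touch can be extended to infinity in opposite directions. We use this to order the places where they touch.

Let $\bfe = (0, 1)$. In this section, $F$ is a connected figure which realises $\bfe$. The figures $F^- = F \cup (F - \bfe)$ and $F^+ = F \cup (F + \bfe)$ are then connected.

Call a vector $\bfg$ \emph{clear} if $F$ misses $\bfg$, $\bfg + \bfe$, and $\bfg + 2\bfe$. Equivalently, $F^-$ is disjoint from $F^+ + \bfg$. Call $\bfu$ \emph{exposed} if $F$ realises $\bfu$ but misses $\bfu + \bfe$ and $\bfu + 2\bfe$. In this case, $F - \bfe$ is disjoint from $F^+ + \bfu$, and $F + \bfu + \bfe$ is disjoint from $F^-$.

Fix a point $o$ of $F$. For each exposed $\bfu$, choose simple polygonal arcs from $o - \bfe$ within $F^-$, and from $o + \bfu + \bfe$ within $F^+ + \bfu$, to a common point. Cut both of them at the first point of the former which lies on the latter. We obtain a \emph{lower arm} and an \emph{upper arm} which share one endpoint, the \emph{pin}, and nothing else. Their other endpoints are their \emph{free ends}. These choices are made once for each $\bfu$. The translate of the two arms by a vector $\bft$ is the \emph{hinge} $(\bfu, \bft)$.

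For hinges $H = (\bfu, \bft)$ and $H' = (\bfu', \bft')$, define the \emph{offset} $\bfg(H, H') = \bfu' + \bft' - \bft$. We call $H$ and $H'$ \emph{compatible} if $\bfg(H, H')$ and $\bfg(H', H)$ are clear, and the vectors $\bfg(H, H') + 2\bfe$ and $\bfg(H', H) + 2\bfe$ do not point in opposite directions. Let $\omega \in (-\pi, \pi)$ be the oriented angle from the first of these two vectors to the second.

If $H$ and $H'$ are compatible, the lower arm of $H$ is disjoint from the upper arm of $H'$. Let $x$ and $y$ travel along these two arms, respectively, from the free ends to the pins $p$ and $p'$. Then $y - x$ goes from $\bfg(H, H') + 2\bfe$ to $p' - p$. Denote the increment of its argument by $\Delta(H, H')$. It does not depend on how the two motions are timed, because a square is simply connected. The number
\[[H, H'] = \omega + \Delta(H', H) - \Delta(H, H')\]
is an odd multiple of $\pi$, and it changes sign when the hinges are swapped. We write $H \prec H'$ if the hinges are compatible and $[H, H'] > 0$. This relation is invariant under translations.

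A family of pairwise compatible hinges is \emph{coherent} if some linear functional $X$ is positive on $\bfg(H, H') + \bfe$ and $\bfg(H, H') + 2\bfe$ for all members $H$ and $H'$, the case $H = H'$ included.

\begin{lemma} \label{order} The relation $\prec$ linearly orders every coherent family. \end{lemma}

\begin{myproof} It is enough to consider three hinges $H_i = (\bfu_i, \bft_i)$, with pins $p_i$. Put $\bfg_{ij} = \bfg(H_i, H_j)$. Let $\bfn$ be the gradient of $X$, and $\eta$ an argument of $\bfn$. Fix a polygonal path $\gamma$ in $F$ from $o$ to a point where $X$ is smallest, and another one, $\gamma'$, from there to a point where $X$ is greatest.

The ray $\alpha_i$ starts at $p_i$, follows the lower arm of $H_i$, then follows $\gamma - \bfe + \bft_i$, and ends with a half-line in the direction $-\bfn$. The ray $\beta_i$ starts at $p_i$, follows the upper arm, then follows the translates of $\gamma$ and $\gamma'$ by $\bfu_i + \bfe + \bft_i$, and ends with a half-line in the direction $\bfn$. We choose bearings which tend to $\eta + \pi$ for rays in the direction $-\bfn$, and to $\eta$ for rays in the direction $\bfn$.

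By coherence, $X$ is smaller on the final half-line of $\alpha_i$ than anywhere on $\beta_j$, and greater on the final half-line of $\beta_j$ than anywhere on $\alpha_i$. The remaining parts of these rays lie in $F^- + \bft_i$ and $F^+ + \bfu_j + \bft_j$. So $\alpha_i$ and $\beta_j$ are disjoint when $i \neq j$. Since $\bfu_i$ is exposed, $\alpha_i$ and $\beta_i$ can only meet within the arms, hence only at $p_i$.

Fix $i \neq j$. Let $\alpha$ be any ray from $p_i$ which avoids $\beta_j$ and ends with a half-line in the direction $-\bfn$. The vector $\beta_j(t) - \alpha(s)$ never vanishes, and $X$ is positive on it when $s + t$ is large. So it has a continuous argument $\theta(s, t)$ which is within $\pi/2$ of $\eta$ when $s + t$ is large. Following $\theta$ along the two coordinate axes, we see that
\[\Theta(\alpha, p_j) - \pi = \theta(0, 0) = \Theta(\beta_j, p_i).\]
In particular, $\Theta(\alpha, p_j)$ does not depend on $\alpha$.

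To compute it, take $\alpha = \alpha_i$. Starting from the free ends, move both points together along their copies of $\gamma$, and then move the point on $\alpha_i$ off to infinity. Their difference stays equal to $\bfg_{ij} + 2\bfe$ during the first stage, and $X$ stays positive on it during the second. So $\theta$ is within $\pi/2$ of $\eta$ at the free ends, too. Therefore, for every $\alpha$ as above,
\begin{equation} \label{angle} \Theta(\alpha, p_j) = \pi + \arg(\bfg_{ij} + 2\bfe) + \Delta(H_i, H_j), \end{equation}
with the argument taken within $\pi/2$ of $\eta$.

We now replace the $\alpha_i$, one at a time, with pairwise disjoint simple rays $\alpha'_i$ which end with half-lines in the direction $-\bfn$ and meet $\beta_1 \cup \beta_2 \cup \beta_3$ only at their initial points $p_i$. Follow $\alpha_i$ until just before it first meets an earlier $\alpha'_j$, if it ever does. This meeting is not at a pin. From there on, $\alpha'_j$ keeps a positive distance from $\beta_1 \cup \beta_2 \cup \beta_3$ and from any other ray already built. So we can run closely alongside it to infinity. Erasing loops gives $\alpha'_i$.

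By \eqref{angle}, $[H_i, H_j] = [\alpha'_i, \alpha'_j]$. Transitivity follows from Lemma \ref{exit}. \end{myproof}

\begin{lemma} \label{far} Let $H = (\bfu, \bft)$ and $H' = (\bfu', \bft')$, and suppose that $\det(\bfz, \bfu + \bfu' + 4\bfe) > 0$. Then $H \prec H' + K\bfz$ for all sufficiently large $K$ for which these hinges are compatible. \end{lemma}

\begin{myproof} The vectors in the definitions of the two increments $\Delta$ are $\pm K\bfz + O(1)$. So both increments tend to zero, while $|\omega| \to \pi$. The two vectors which define $\omega$ add up to $\bfu + \bfu' + 4\bfe$, and so their determinant is $K\det(\bfz, \bfu + \bfu' + 4\bfe) + O(1)$. Hence $\omega \to \pi$. \end{myproof}

Transitivity carries this information down to short translations.

\begin{lemma} \label{double} Let $H = (\bfu, \bft)$. Suppose that $\det(\bfz, \bfu + \bfe)$ and $\det(\bfz, \bfu + 2\bfe)$ are positive, and that both vectors $\bfu \pm 2^j\bfz$ are clear for all integers $j \ge 0$. Then $H \prec H + \bfz$. \end{lemma}

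\begin{myproof} The hinges $H$, $H + 2^j\bfz$, and $H + 2^{j + 1}\bfz$ are coherent, with $X = \det(\bfz, \cdot)$. If $H + \bfz \prec H$, then Lemma \ref{order} and induction give $H + 2^j\bfz \prec H$ for all $j$. This contradicts Lemma \ref{far}. \end{myproof}

\section{Hardness I} \label{hard-i}

We reduce from graph $3$-colourability, which is NP-complete \cite{GJS}. Let $\Gamma$ be a graph on vertices $1$, $2$, $\ldots$, $k$, with $k \ge 2$. We will construct $U$ and $V$ so that $U \vdash V$ if and only if $\Gamma$ is not $3$-colourable.

The intended figure is a large letter X made of many thin spokes. Each vertex of $\Gamma$ is responsible for one long chord in each stroke of the X, and the positions of these chords record its colour. Spokes from different strokes produce wedges of realised vectors, and $V$ leaves room for the tips of these wedges only at selected places.

Let $I = \{\pm 1, \ldots, \pm k\}$. For $i \in I$, let $\varepsilon_i$ be the sign of $i$, and put
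\[s_i = i + 5ki^2, \qquad a_i = 120k^3s_i, \qquad b_i = 10s_i.\]
These numbers have the following property:
\begin{equation} \label{sidon} a_p + a_{p'} - b_q - b_{q'} = a_i + a_j - b_i - b_j \quad \Longrightarrow \quad \{p, p'\} = \{q, q'\} = \{i, j\}. \end{equation}
Indeed, since $0 < s_i \le 6k^3$, the equation splits into $s_p + s_{p'} = s_i + s_j = s_q + s_{q'}$. The sum $s_i + s_j$ determines $i + j$ by its residue modulo $5k$. It then determines $i^2 + j^2$, and hence $\{i, j\}$.

For $ij < 0$, let $D_{ij}$ be $\{0\}$ if $|i| = |j|$; $\{\pm 1, \pm 2\}$ if $|i|$ and $|j|$ are adjacent in $\Gamma$; and $\{0, \pm 1, \pm 2\}$ otherwise. Define
\[W = \{a_i - b_j + \delta : ij < 0, \; \delta \in D_{ij}\}.\]

Let $M$ be the least power of two above $8k^2$. Put $\lambda = 32M$ and $m = 1000k^6\lambda$. Let $Q$ be the least power of two above $10m$, and put $n = 7Q$. The long chords are
\[\bfu_i = (c_i, n), \qquad \text{where} \qquad c_i = \varepsilon_i n + \lambda(a_i - b_i) + i.\]
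Notice that $|c_i - \varepsilon_i n| \le m$ and $c_i \equiv i \pmod M$.

Let $\Omega$ be the centrally symmetric set of integer vectors whose elements $(x, y)$ with $y \ge 0$ are:
\begin{itemize}
\item[(a)] the vectors $\bfu_i$;
\item[(b)] those with $n - 5M \le y < n$ and $x$ within $6M$ of an element of $\lambda W$;
\item[(c)] those with $0 \le y < n - 5M$ and $|x| + y \le n + 5m$.
\end{itemize}
All elements of $\Omega$ other than the $\pm \bfu_i$ satisfy $|x| + |y| \le n + 5m$, and $\Omega \subseteq [-2n, 2n]^2$. Finally, set
\[U = \{\bfu_i : i \in I\} \cup \{(1, 0), (0, 1), (1, 1)\}, \qquad V = \big(\mathbb{Z}^2 \cap [-4n - 1, 4n + 1]^2\big) \setminus \Omega.\]
Since $n = O(k^8)$, these sets can be written down in unary in polynomial time.

\begin{proposition} \label{build} If $\Gamma$ is $3$-colourable, then some connected figure realises $U$ and misses $V$. \end{proposition}

\begin{myproof} Let $\chi_i \in \{0, 1, 2\}$ be the colour of $|i|$. Put
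\[L_i = \left(-\frac{\varepsilon_i n}{2} + \lambda(b_i + \chi_i) + \frac{i}{4k}, \; -\frac{n}{2}\right), \qquad T_i = L_i + \bfu_i, \qquad \bfd_i = \left(\varepsilon_i + \frac{\varepsilon_i}{8kn}, \; 1\right).\]
The $i$-th \emph{lower spoke} joins $L_i$ to $L_i + n\bfd_i/2$, and the $i$-th \emph{upper spoke} joins $T_i$ to $T_i - n\bfd_i/2$. All spokes end on the horizontal axis within $m$ of the origin. Let $F$ be their union with the \emph{hub} $[-2m, 2m] \times [-1, 1]$. This figure is connected and realises $U$. We check that each integer vector it realises is in $\Omega$.

Consider first the $i$-th upper and the $j$-th lower spoke, with $ij > 0$. They are parallel, and the differences between their points are $T_i - L_j - t\bfd_i$ with $0 \le t \le n$. For an integer vector, both $t$ and $(i - j)/(4k) - \varepsilon_i t/(8kn)$ must be integers. This requires $i = j$ and $t = 0$, and the vector is $\bfu_i$.

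Now take any other pair of points of $F$. In the $\ell^1$-norm, a point of a spoke with index $i$ is within $2m + 1$ of $t(\varepsilon_i, 1)$, where $t \in [-n/2, n/2]$ is its height. A point of the hub is within $2m + 1$ of the origin. Two points $t(1, 1)$ and $t'(-1, 1)$ are at distance $2\max\{|t|, |t'|\} \le n$, and two points on the same half of the same diagonal are also at distance at most $n$. So the difference $(x, y)$ of our pair satisfies $|x| + |y| \le n + 5m$.

It remains to treat such differences with $y \ge n - 5M$. They come from the $i$-th upper and the $j$-th lower spoke for some $ij < 0$. The first coordinate of $T_i - L_j$ is
\[\lambda(a_i - b_j + \chi_i - \chi_j) + i + \frac{i - j}{4k}.\]
It is not an integer, which rules out $y = n$. It is within $k + 1$ of $\lambda W$, because $\chi_i - \chi_j \in D_{ij}$. Since $x$ differs from it by at most $5M + 1$, condition (b) holds. \end{myproof}

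\section{Hardness II} \label{hard-ii}

We must now read a colouring off an arbitrary figure, which need not resemble the one above. Let $F$ be any connected figure which realises $U$ and misses $V$.

\begin{lemma} \label{fence} Every integer vector realised by $F$ is in $\Omega$. \end{lemma}

\begin{myproof} Let $\bfg$ be a counterexample of least maximum norm. This norm is at least $4n + 2$. Choose $\bfh \in \{0, 1\}^2$ congruent to $\bfg$ modulo $2$. The integer vectors $(\bfg + \bfh)/2$ and $(\bfg - \bfh)/2$ have norms greater than $2n$ and smaller than that of $\bfg$, so $F$ misses both. However, $F$ realises their sum and their difference. This contradicts (B) if they are non-parallel. If they are parallel, they point the same way, and we contradict (H). \end{myproof}

In particular, all of the $\bfu_i$ are exposed. Since $\bfe \in U$, Section \ref{hinge} applies. Write $\bfm = (M, 0)$ and $\bfs = (0, 5M)$.

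\begin{lemma} \label{align} There are integers $t_i$ such that the hinges $H_i = (\bfu_i, (t_i, 0))$ satisfy $H_i \prec H_j + \bfm$ for all $i, j \in I$. \end{lemma}

\begin{myproof} Consider all hinges $(\bfu_i, (t, 0))$ with $t \equiv 3ki \pmod M$. The offset from $(\bfu_i, (t, 0))$ to $(\bfu_j, (t', 0))$ is $(c_j + t' - t, n)$. By Lemma \ref{fence}, it is clear unless it equals some $\bfu_l$. In that case, $M$ divides $j - l + 3k(j - i)$. This number is smaller than $M$ in absolute value, so it vanishes, whence $i = j = l$ and $t = t'$.

Our family is therefore coherent, with $X(x, y) = y$. By Lemma \ref{order}, it is linearly ordered. Fix one member $H$. By Lemma \ref{far}, $(\bfu_i, (t, 0))$ comes before $H$ as $t \to -\infty$ and after $H$ as $t \to \infty$. Let $t_i$ be the greatest admissible $t$ for which it does not come after $H$. Then $H_i \preceq H \prec H_j + \bfm$. \end{myproof}

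The next lemma says that the two kinds of hinges lean in opposite directions, as the spokes of the X did.

\begin{lemma} \label{lean} If $i > 0$, then $H_i + \bfs + \bfm \prec H_i$. If $i < 0$, then $H_i \prec H_i + \bfs - \bfm$. \end{lemma}

\begin{myproof} We apply Lemma \ref{double} with $\bfz = -\varepsilon_i\bfs - \bfm$. For $h \in \{0, 1, 2\}$, we have $\det(\bfz, \bfu_i + h\bfe) = M(5|c_i| - n - h) > 0$. By Lemma \ref{fence}, it suffices to show that the vectors
\[(x, y) = \bfu_i \pm (\varepsilon_i K, 5K) + h\bfe\]
are outside $\Omega$ whenever $K \ge M$ is a power of two.

With the plus sign, $y > n$. With the minus sign and $K \ge 4Q$, we get $y < -n$. With the minus sign and either $K \le Q$ or $K = 2Q$, we get $|y| < n$ and
\[|x| + |y| \ge |7Q - K| + |7Q - 5K| - m - 2 \ge 8Q - m - 2 > n + 5m.\]
Since $Q$ is a power of two, these are all of the cases. \end{myproof}

\begin{lemma} \label{wedge} If $ij < 0$, then $c_j + t_j - t_i$ is within $6M$ of an element of $\lambda W$. \end{lemma}

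\begin{myproof} We claim that $H_i + \bfs$ and $H_j$ are not compatible. When $i > 0 > j$, Lemmas \ref{align} and \ref{lean} give
\[H_i + \bfs \prec H_i - \bfm \prec H_j \qquad \text{and} \qquad H_j \prec H_j + \bfs - \bfm \prec H_i + \bfs.\]
When $i < 0 < j$, they give
\[H_i + \bfs \prec H_j + \bfs + \bfm \prec H_j \qquad \text{and} \qquad H_j \prec H_i + \bfm \prec H_i + \bfs.\]
All offsets between these hinges have positive second coordinates. So, if $H_i + \bfs$ and $H_j$ were compatible, each displayed triple would be coherent. By Lemma \ref{order}, each of the two hinges would precede the other. This proves the claim.

The two offsets between $H_i + \bfs$ and $H_j$ are $(c_j + t_j - t_i, n - 5M)$ and $(c_i + t_i - t_j, n + 5M)$. The second one is clear, so the first one is not. The result follows by Lemma \ref{fence} and condition (b). \end{myproof}

\begin{proposition} \label{read} The graph $\Gamma$ is $3$-colourable. \end{proposition}

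\begin{myproof} For $ij < 0$, choose $w_{ij} \in W$ with $|c_j + t_j - t_i - \lambda w_{ij}| \le 6M$. Let $\delta_{ij} \in \{0, \pm 1, \pm 2\}$ be its residue modulo $10$.

Add the estimates for $(i, j)$ and $(j, i)$. Since $c_i + c_j = \lambda(a_i + a_j - b_i - b_j) + i + j$ and $12M + k < \lambda$, we obtain
\[w_{ij} + w_{ji} = a_i + a_j - b_i - b_j.\]
Reducing modulo $10$, we get $\delta_{ij} + \delta_{ji} = 0$. Write $w_{ij} = a_p - b_q + \delta_{ij}$, with $pq < 0$ and $\delta_{ij} \in D_{pq}$. By \eqref{sidon}, both $p$ and $q$ are in $\{i, j\}$. Hence $\delta_{ij} \in D_{ij}$.

Next, let $i$, $i'$ be positive and $j$, $j'$ negative. The alternating sum of the four corresponding estimates has error at most $24M < \lambda$. So $w_{ij} + w_{i'j'} = w_{ij'} + w_{i'j}$, and reduction modulo $10$ gives $\delta_{ij} + \delta_{i'j'} = \delta_{ij'} + \delta_{i'j}$.

Put $\chi_i = \delta_{i, -1}$ for each vertex $i$ of $\Gamma$. Taking $j = -i'$ and $j' = -1$ in the last identity, and recalling that $\delta_{i', -i'} = 0$, we find that $\chi_i - \chi_{i'} = \delta_{i, -i'} \in D_{i, -i'}$. Thus the integers $\chi_i$ take at most three values, and adjacent vertices receive different ones. \end{myproof}

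Theorem \ref{th} follows from Propositions \ref{build} and \ref{read}.

For the lower bound of Theorem \ref{td}, let $N = 1024k^2n$. We claim that $NU \vdash_\mathbb{Z} NV$ if and only if $\Gamma$ is not $3$-colourable. As observed in \cite{B}, a polyomino realises the same integer vectors as the figure formed by its points and the grid edges between them. So $U \vdash V$ implies $NU \vdash_\mathbb{Z} NV$, which is one direction of the claim.

For the other direction, let $F$ be the figure of Proposition \ref{build}. The coordinates of its vertices are multiples of $1/(16k)$, and its edges have length at most $n$. Hence, for $\bfv \in V$, the disjoint figures $F$ and $F + \bfv$ are at distance at least $1/(256k^2n) = 4/N$. The corners of all closed unit grid squares which meet $NF$ form a polyomino realising $NU$. It lies within $\sqrt{2}$ of $NF$, and so it misses $NV$.

\section{The Upper Bound in the Discrete Case} \label{disc}

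Now let $U$ and $V$ be arbitrary nonempty sets of nonzero integer vectors, of lengths at most an integer $R \ge 2$. (The problem is trivial if either set is empty.) Suppose that some polyomino realises $U$ and misses $V$, and let $S$ be one with the fewest points. We must certify its existence in time polynomial in $R$. We will show that $S$ has at most exponential size and consists of polynomially many monotone paths.

Fix $\bfv \in V$, and let $X = \det(\bfv, \cdot)$. This functional is integer-valued on $\mathbb{Z}^2$. Its absolute value is at most $R$ on unit vectors and at most $R^2$ on $U \cup V$. By (H), $S$ misses all nonzero integer multiples of $\bfv$. So each level of $X$ contains at most $R$ points of $S$. In particular,
\begin{equation} \label{sparse} \text{a disc of radius } \rho \ge 1 \text{ contains } O(R^2\rho) \text{ points of } S. \end{equation}

\begin{lemma} \label{pump} The size of $S$ is at most $2^{R^{O(1)}}$. \end{lemma}

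\begin{myproof} For each integer $j$ between the extreme values of $X$ on $S$, let $S_j$ be the part of $S$ in the strip $j \le X \le j + R^2$. It is nonempty and has $O(R^3)$ points.

Consider two consecutive visits to $S_j$ by a simple grid path in $S$. Either they are adjacent, or the path between them contains an arc which lies on one side of a boundary line of the strip and has both ends on that line, within distance $1$ of the two visits. If these ends were at distance $|\bfv|$ or more, the arc would meet its translate by $\bfv$, since their ends would interlace or one end would be shared. (This observation goes back to Verblunsky \cite{V}.) So the two visits are within $R + 2$ of each other. Thus $S_j$ has diameter $O(R^4)$.

Let $S^-_j$ and $S^+_j$ be the parts of $S$ with $X \le j + R^2$ and $X \ge j$, respectively. The \emph{state} at $j$ consists of the strip together with $S_j$; the partition of $S_j$ by the components of $S^-_j$; and the set of elements of $U$ realised by $S^-_j$. Up to integer translations, there are $2^{R^{O(1)}}$ states.

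Suppose that a translation $\bfg$ carries the state at $j$ to the state at $j' > j$. Consider $S' = S^-_j \cup (S^+_{j'} - \bfg)$. It is connected, since the partitions agree. Two of its points which differ by an element of $V$ would lie in the same part, so it misses $V$. Each element of $U$ is realised by $S^+_{j'}$ or by $S^-_{j'}$, and in the latter case also by $S^-_j$. So $S'$ realises $U$. Finally, $|S| - |S'| = |S^-_{j'} \setminus S^-_j|$. This is positive, because $\bfg$ carries a point of $S_j$ with the greatest $X$ into $S^-_{j'} \setminus S^-_j$.

By the minimality of $S$, then, all states are distinct. This bounds the range of $X$ on $S$, and hence the size of $S$. \end{myproof}

Choose one pair of points of $S$ for each element of $U$ to realise it, and call these points \emph{terminals}. A grid path is \emph{monotone} if it traverses all of its vertical edges in the same direction.

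\begin{lemma} \label{mono} Some spanning tree of $S$ is an edge-disjoint union of $R^{O(1)}$ monotone paths which meet only at their endpoints, with all terminals among these endpoints. \end{lemma}

\begin{myproof} Take any spanning tree $T$ of $S$ in the grid. By minimality, its leaves are terminals. Call a vertex \emph{special} if it is a terminal or has degree at least $3$ in $T$. There are at most $4|U| = O(R^2)$ special vertices. A \emph{run} is a maximal horizontal path in $T$, possibly a single vertex. A run with no special vertices has exactly two edges leaving it, and we call it a \emph{cap} if both of them point down.

Let $C$ be a cap from $(x', y)$ to $(x'', y)$, and let $C' = \{(x, y - 1) : x' < x < x''\}$. Replacing $C$ with $C'$ gives a smaller polyomino which contains all terminals. So this polyomino realises an element of $V$. The two points responsible cannot both be in $C'$, or else $C$ would realise the same vector. Hence $q + \bfw \in S$ for some $q \in C'$ and $\bfw \in \pm V$.

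Let $D$ be the run through $q + \bfw$. The set $S - \bfw$ is disjoint from $S$, so it avoids $C$ as well as the points $(x', y - 1)$ and $(x'', y - 1)$. Therefore $D - \bfw \subseteq C'$, and no edge leaves $D$ upwards. Thus $D$ is shorter than $C$, and it either contains a special vertex or is a cap itself.

Iterating, we obtain runs $C = C_d$, $C_{d - 1}$, $\ldots$, $C_0$ of decreasing lengths, where $C_0$ contains a special vertex $q_0$. For each $j \ge 1$, a translation of length at most $R + 1$ carries $C_{j - 1}$ into $C_j$ minus its two ends. Let $q_j \in C_j$ be the successive images of $q_0$. Then $C_j$ extends at least $j$ steps to each side of $q_j$. Distinct runs are disjoint, so $S$ has at least $1 + 3 + \cdots + (2d + 1) = (d + 1)^2$ points within distance $d(R + 2)$ of $q_0$. By \eqref{sparse}, $d = O(R^3)$.

Every cap thus passes within $O(R^4)$ of a special vertex. By \eqref{sparse} again, there are $O(R^8)$ caps. The same goes for upside-down caps. Cutting $T$ at all special vertices, and at one vertex in each cap of either kind, we get the desired paths. \end{myproof}

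Let $P_1$, $P_2$, $\ldots$ be these paths. The path $P_i$ meets each row $y$ between its endpoints in an integer interval $[\ell_i(y), r_i(y)]$. These intervals satisfy the following conditions:
\begin{itemize}
\item[(i)] The two endpoints of $P_i$ belong to the intervals in their rows.
\item[(ii)] We have $\ell_i(y) \le r_i(y')$ whenever $|y - y'| \le 1$ and both sides are defined.
\item[(iii)] For each $i$, $j$, and $(w_1, w_2) \in V$, one of the two inequalities
\[r_i(y) + 1 \le \ell_j(y - w_2) + w_1 \qquad \text{and} \qquad r_j(y - w_2) + w_1 + 1 \le \ell_i(y)\]
holds for all $y$ for which it is defined. The case $i = j$ is included.
\end{itemize}
Condition (iii) holds because two disjoint monotone paths cannot change sides between consecutive rows.

Our certificate lists the endpoints of the paths, and the choice made in (iii) for each triple. After a translation, it has polynomial length in binary by Lemmas \ref{pump} and \ref{mono}. The verifier checks that the listed pairs of endpoints are the edges of a connected graph, that the endpoints realise $U$, and that (i)--(iii) have an integer solution. These checks suffice. Given any solution, the union of its intervals is a polyomino which realises $U$ by (i) and (ii), and misses $V$ by (iii).

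The system may have exponentially many unknowns, but it can be tested in polynomial time. Introduce one extra unknown to stand for zero. Then every inequality bounds the difference of two unknowns by an integer. Group the rows into blocks of $R$ consecutive rows, with the extra unknown common to all blocks. Each block has polynomially many unknowns, and each inequality lies within two adjacent blocks. Furthermore, the subsystem on two adjacent blocks is a copy of the preceding one, except near the polynomially many rows which contain endpoints.

Unknowns can be eliminated from such a system by the standard shortest-path computation. It either finds a negative cycle, in which case there is no solution, or returns a system of the same form on the remaining unknowns whose solutions are exactly the extendable ones. So each long chain of identical subsystems can be reduced to its first and last blocks by repeated squaring. All numbers which occur are weights of simple paths in the full system, and hence have polynomially many digits. We are left with a system of polynomial size, to which we apply the same computation once more.

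Thus the failure of $U \vdash_\mathbb{Z} V$ is in NP, and Theorem \ref{td} is proved.

\section{Further Work} \label{further}

The main gap in our results is the upper bound for the continuous relation. For integer vectors, the argument at the end of Section \ref{hard-ii} shows that $U \vdash V$ if and only if $NU \vdash_\mathbb{Z} NV$ for all positive integers $N$. We do not know any computable bound on the values of $N$ which must be tried. Is $U \vdash V$ decidable for integer vectors? Is it in coNP when they are written in unary?

In our reduction, both $U$ and $V$ grow with the graph. So an explicit description might still exist when one of the two sizes is fixed. By Theorem \ref{ts}, the first cases to consider are $|U| = 2$ and $|V| = 3$. What condition should replace blocking in them?

\end{document}
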